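\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gG}{\mathbb{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Linear subspaces of hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subset \PP^n$ be a smooth hypersurface of degree $d$. Beheshti and Riedl showed that the space of $k$-planes in $X$ is irreducible of the expected dimension when $n \geq 2\binom{d+k-1}{k}+k$, with better bounds for lines. We derive their whole theorem from one elementary dimension count on the affine cone of parametrized $k$-planes. For $d \geq 3$, the same count lowers the bound to $n \geq 2\binom{d+k-1}{k}-1$ and shows that the space of $k$-planes is normal.
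\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $0$. For a hypersurface $X \subset \PP^n$ of degree $d$, write $F_k(X) \subset \gG(k,n)$ for the Fano scheme of $k$-planes in $X$. Lying in $X$ imposes $\binom{d+k}{k}$ equations on a $k$-plane, so no component of $F_k(X)$ has dimension less than the \emph{expected dimension} $(k+1)(n-k)-\binom{d+k}{k}$.

\begin{question}
\label{q-main}
For which $n$, $d$ and $k$ is $F_k(X)$ irreducible of the expected dimension for every smooth $X$?
\end{question}

The case of a general $X$ is well understood \cite{BV, DM}. For all smooth $X$, Harris, Mazur and Pandharipande \cite{HMP} obtained the expected dimension under a very large lower bound on $n$. Beheshti and Riedl \cite[Theorem 1.3]{BR} brought the bound down to a polynomial in $d$. The purpose of this note is to give a short proof of their theorem, which reads as follows.

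\begin{theorem}[Beheshti--Riedl; cf.\ Theorem \ref{thm-lines} and Corollary \ref{cor-BR}]
\label{thm-BR}
Let $X \subset \PP^n$ be a smooth hypersurface of degree $d$.
\begin{enumerate}
\item If $n \geq 2\binom{d+k-1}{k}+k$, then $F_k(X)$ is irreducible of the expected dimension.
\item If $n \geq 2d-4$, then $F_1(X)$ has the expected dimension $2n-d-3$.
\item If $n \geq 2d-1$ and $n \geq 4$, then $F_1(X)$ is irreducible.
\end{enumerate}
\end{theorem}

As usual, a scheme of negative dimension is empty. Our argument proves (1) and (3) together, in a slightly stronger form.

\begin{theorem}[cf.\ Theorem \ref{thm-kplanes}]
\label{thm-intro}
Let $X \subset \PP^n$ be a smooth hypersurface of degree $d$, and let $k \geq 1$. If $d \geq 3$ and $n \geq 2\binom{d+k-1}{k}-1$, or if $d=2$ and $n \geq 2k+2$, then $F_k(X)$ is normal and irreducible of the expected dimension.
\end{theorem}

For lines, more is now known. Yu \cite{Yu} has proved the de Jong--Debarre Conjecture, which is (2) for $n \geq d$, and has shown that $F_1(X)$ is normal and irreducible for $n \geq d+2$. That proof uses the Nash modification of the variety swept out by the lines, a comparison of determinants, and Chern class inequalities from Schubert calculus. It does not treat $k \geq 2$, and we do not recover its ranges for $k=1$. For $k \geq 2$, Mishra \cite{Mishra} obtains irreducibility and the expected dimension by the circle method, as a case of a theorem on morphisms $\PP^k \to X$, provided $n \geq 2^d(d-1)\binom{d+k-1}{k-1}$. The only earlier proof of all of Theorem \ref{thm-BR} that we know is the original one.

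We work with the affine cone of all tuples $(v_0, \dots, v_k)$, independent or not, for which the equation $f$ of $X$ vanishes identically on $t_0v_0+\dots+t_kv_k$. Where the equations of this cone fail to be transverse, a nonzero linear functional $\mu$ on forms of degree $d-1$ in $t$ annihilates $\nabla f(t_0v_0+\dots+t_kv_k)$. In coordinates $t$ adapted to $\mu$, this condition becomes
\[ \nabla f(v_0) + (\text{terms of lower degree in } v_0) = 0 . \]
For smooth $X$ it leaves only finitely many choices of $v_0$ once $\mu$ and $v_1, \dots, v_k$ are given. Counting parameters then bounds the singular locus of the cone, and irreducibility follows because a normal cone is irreducible.

The finiteness step is a variant of the tangency lemma of Beheshti and Riedl \cite[Lemma 2.1]{BR}, and the idea of controlling it by a hyperplane section is theirs. The main change is the order of the choices. They fix a $(k-1)$-plane first, and then need a deformation argument to show that some linear relation among the differentials involves the equation of top degree \cite[Lemmas 2.3 and 3.5]{BR}. We fix the relation first and choose coordinates to suit it, so that argument is not needed. We also do without their induction on $k$, Grothendieck's connectedness theorem, and the result of \cite{Beheshti} on the locus swept out by non-free lines.

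The other devices are familiar. Tuples of vectors are the usual coordinates in the circle method \cite{Brandes, Mishra}. Describing singular points of Fano schemes by linear functionals, sorted by rank, is standard for general hypersurfaces \cite[\S 2]{DM}. Proving that a cone is integral through a bound on its singular locus is common in work on the strength of polynomials \cite{AH, KLP}.

\subsection*{Outline of Paper}
Section \ref{sec-equations} contains the dimension count. Section \ref{sec-lines} applies it to the dimension of the space of lines, and Section \ref{sec-kplanes} to the dimension and irreducibility of the space of $k$-planes. Theorem \ref{thm-BR} is clear for $d=1$, when $F_k(X)=\gG(k,n-1)$, and for $k=0$, when $F_0(X)=X$. From now on we assume $d \geq 2$ and $k \geq 1$.

\section{Equations for the Fano scheme}
\label{sec-equations}

In this section we introduce the cone of parametrized $k$-planes and bound the locus where its equations are not transverse. It costs nothing to let $X$ be singular.

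\subsection{Parametrized planes}
Let $V=K^{n+1}$, and let $X \subset \PP^n = \PP(V)$ be defined by a nonzero form $f$ of degree $d$. By Euler's formula, $\Sing X$ is the common zero locus of the partial derivatives $\partial_0 f, \dots, \partial_n f$. Put $s=\dim \Sing X$, with $s=-1$ for smooth $X$. Let $S_e$ be the space of forms of degree $e$ in $t_0, \dots, t_k$, and put
\[ m=\dim S_{d-1}=\binom{d+k-1}{k} \geq k+1 . \]

We view $v=(v_0, \dots, v_k) \in V^{k+1}$ as the linear map $v(t)=t_0v_0+\dots+t_kv_k$, and define
\[ \rho\colon V^{k+1} \to S_d, \qquad \rho(v)=f(v(t)) . \]
Let $Z_k$ be the scheme $\rho^{-1}(0)$, and let $Z_k^{\circ} \subset Z_k$ be the open subscheme of linearly independent tuples. Then $Z_k^{\circ}$ is the frame bundle of the tautological subbundle on $F_k(X)$. In particular, $Z_k^{\circ} \to F_k(X)$ is Zariski locally trivial with fiber $\GL_{k+1}$.

A point $v$ is \emph{critical} if $d\rho_v$ is not surjective. By the chain rule, the image of $d\rho_v$ is spanned by the forms
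\begin{equation}
\label{eq-differential}
t_i \cdot (\partial_j f)(v(t)), \qquad 0 \leq i \leq k, \quad 0 \leq j \leq n .
\end{equation}
Away from the critical points, $Z_k$ is smooth of dimension $(k+1)(n+1)-\binom{d+k}{k}$.

The group $\GL_{k+1}$ acts on $V^{k+1}$ and on $S_d$ by linear substitution in $t$, and $\rho$ is equivariant. Hence $Z_k$ and the closed set of critical points are both invariant. Finally, we write $\pi(v)=(v_1, \dots, v_k)$. Setting $t_0=0$ shows that $\pi$ maps $Z_k$ to $Z_{k-1}$, where $Z_0$ is the affine cone over $X$.

\subsection{Critical points}
For a closed subset $W \subset V^{k+1}$ and a nonzero functional $\mu \in S_{d-1}^*$, let
\[ W_{\mu}=\{ v \in W \mid \mu\big((\partial_j f)(v(t))\big)=0 \text{ for } 0 \leq j \leq n \} . \]
We first show that each $W_{\mu}$ is small, and then that few $\mu$ are needed to account for all the critical points.

\begin{lemma}
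\label{lem-one}
If $W$ is $\GL_{k+1}$-invariant, then $\dim W_{\mu} \leq \dim \pi(W)+s+1$.
\end{lemma}

\begin{proof}
The $(d-1)$-st powers of linear forms span $S_{d-1}$, so $\mu(l^{d-1})=1$ for some $l \in S_1$. Choose $g \in \GL_{k+1}$ with $t_0 \circ g=l$, and put $\mu'(h)=\mu(h \circ g)$. Since $W$ is invariant, $v \mapsto v \circ g$ is an isomorphism from $W_{\mu'}$ to $W_{\mu}$. We may therefore assume that $\mu(t_0^{d-1})=1$.

Fix $(v_1, \dots, v_k) \in \pi(W)$. As a polynomial in $v_0$, the expression $(\partial_j f)(v(t))$ is the sum of $t_0^{d-1}(\partial_j f)(v_0)$ and terms of degree less than $d-1$. So the equations of $W_{\mu}$ read
\[ (\partial_j f)(v_0)+(\text{terms of degree less than $d-1$ in } v_0)=0, \qquad 0 \leq j \leq n . \]
The closure in $\PP(V \oplus K)$ of their set of solutions meets the hyperplane at infinity $\PP(V)$ in a subset of $\Sing X$, and hence has dimension at most $s+1$. Thus every fiber of $\pi\colon W_{\mu} \to \pi(W)$ has dimension at most $s+1$.
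\end{proof}

Fix any hyperplane $H$ in the projective space $\PP^{m-1}$ of nonzero functionals on $S_{d-1}$ up to scale. Let $E \subset \PP^{m-1}$ be the Veronese variety of evaluations at points of $\PP^k$. The union $H \cup E$ has dimension $\max\{m-2,k\}$.

\begin{lemma}
\label{lem-few}
If $v$ is critical, then some $[\mu] \in H \cup E$ annihilates all the forms $(\partial_j f)(v(t))$.
\end{lemma}

\begin{proof}
Choose a nonzero $\lambda \in S_d^*$ vanishing on the forms \eqref{eq-differential}. For each $l \in S_1$, the functional $\lambda_l(h)=\lambda(lh)$ on $S_{d-1}$ annihilates all the $(\partial_j f)(v(t))$. If the linear map $l \mapsto \lambda_l$ has rank at least $2$, then its projectivized image contains a line and so meets $H$.

Otherwise its kernel contains all the linear forms vanishing at some point $p \in \PP^k$. These generate the ideal of $p$, so $\lambda$ annihilates every form of degree $d$ vanishing at $p$. Hence $\lambda$ is a nonzero multiple of evaluation at $p$, and $[\lambda_l] \in E$ for any $l$ with $l(p) \neq 0$.
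\end{proof}

\begin{proposition}
\label{prop-count}
If $W \subset V^{k+1}$ is a closed $\GL_{k+1}$-invariant set of critical points, then
\[ \dim W \leq \dim \pi(W)+\max\{m-2,k\}+s+1 . \]
\end{proposition}

\begin{proof}
Consider the closed set $\{(v,[\mu]) \in W \times (H \cup E) \mid v \in W_{\mu}\}$. It surjects onto $W$ by Lemma \ref{lem-few}, and its fibers over $H \cup E$ have dimension at most $\dim \pi(W)+s+1$ by Lemma \ref{lem-one}.
\end{proof}

\section{The case of lines}
\label{sec-lines}

Here $k=1$ and $m=d$. We combine Proposition \ref{prop-count} with the standard fact that a family of lines covering $X$ cannot be too large (cf.\ \cite[II.3.10]{Kollar}), whose proof we recall.

\begin{lemma}
\label{lem-cover}
Suppose $X$ is smooth, and let $B \subset F_1(X)$ be an irreducible subvariety whose lines cover $X$. Then $\dim B \leq 2n-d-3$.
\end{lemma}

\begin{proof}
Let $\ell \in B$ and $x \in \ell$ be general. By generic smoothness, the map from the universal line over $B$ to $X$ has surjective differential at $(\ell,x)$. So the global sections of the normal bundle $N_{\ell/X}=\bigoplus \OO(a_i)$ span its fiber at $x$, which forces $a_i \geq 0$ for all $i$. This bundle has rank $n-2$ and degree $n-1-d$. Therefore $\dim B \leq h^0(N_{\ell/X})=2n-d-3$.
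\end{proof}

\begin{theorem}
\label{thm-lines}
If $X$ is smooth and $n \geq 2d-4$, then every component of $F_1(X)$ has dimension $2n-d-3$.
\end{theorem}

\begin{proof}
Suppose a component $B$ has larger dimension. Since $X$ contains a line, $n \geq 2$, and so $X$ is irreducible. Let $W \subset Z_1$ be the closure of the preimage of $B$ in $Z_1^{\circ}$. It is irreducible and $\GL_2$-invariant, and
\[ \dim W=\dim B+4 \geq 2n-d+2 . \]
As $Z_1$ has dimension $2n-d+1$ at its noncritical points, every point of $W$ is critical.

By Lemma \ref{lem-cover}, the lines of $B$ sweep out a variety of dimension at most $n-2$. The affine cone over this variety contains $\pi(W)$, so $\dim \pi(W) \leq n-1$. Proposition \ref{prop-count} now gives
\[ 2n-d+2 \leq n-1+\max\{d-2,1\} . \]
This says $n \leq 2d-5$ if $d \geq 3$, and $n \leq 0$ if $d=2$. Either is a contradiction.
\end{proof}

Classically, every hypersurface of degree $d \leq 2n-3$ in $\PP^n$ contains a line \cite[Theorem 8]{BV}. So $F_1(X)$ is nonempty whenever its expected dimension is nonnegative, and part (2) of Theorem \ref{thm-BR} is proved.

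\section{Dimension and irreducibility for $k$-planes}
\label{sec-kplanes}

We now apply Proposition \ref{prop-count} to all the critical points of $Z_k$ at once. This gives the dimension and the irreducibility in a single step.

\begin{theorem}
\label{thm-kplanes}
Let $X \subset \PP^n$ be a hypersurface of degree $d \geq 2$ with $\dim \Sing X=s$, let $k \geq 1$, and put $m=\binom{d+k-1}{k}$. If
\[ n \geq m+\max\{m,k+2\}+s , \]
then $F_k(X)$ is nonempty, normal and irreducible of the expected dimension.
\end{theorem}

\begin{proof}
A fiber of $\pi\colon Z_k \to Z_{k-1}$ is cut out in $V$ by $m$ equations, namely the coefficients in $f(v(t))$ of the monomials divisible by $t_0$. It is nonempty, since it contains $v_0=0$. Together with the hypothesis on $n$, this gives
\begin{equation}
\label{eq-lower}
\dim Z_k \geq \dim Z_{k-1}+n+1-m \geq \dim Z_{k-1}+\max\{m-2,k\}+s+3 .
\end{equation}
Let $C$ be the set of critical points in $Z_k$. Since $\pi(C) \subset Z_{k-1}$, Proposition \ref{prop-count} and \eqref{eq-lower} show that
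\[ \dim C \leq \dim Z_k-2 . \]
In particular $\dim Z_k=\dim (Z_k \setminus C)=(k+1)(n+1)-\binom{d+k}{k}$. Thus $Z_k$ is a complete intersection in $V^{k+1}$ that is regular in codimension $1$, and such a scheme is normal by Serre's criterion \cite[Proposition II.8.23]{Hartshorne}. Being a cone, $Z_k$ is also connected. It is therefore irreducible.

In a dependent tuple, one vector is a linear combination of the other $k$. So the dependent tuples in $Z_k$ form a set of dimension at most $\dim Z_{k-1}+k$, which is less than $\dim Z_k$ by \eqref{eq-lower}. Hence $Z_k^{\circ}$ is a nonempty open subscheme of $Z_k$. Since it is a Zariski locally trivial $\GL_{k+1}$-bundle over $F_k(X)$, the latter is normal and irreducible of dimension
\[ \dim Z_k-(k+1)^2=(k+1)(n-k)-\binom{d+k}{k} . \qedhere \]
\end{proof}

We have $m \geq k+2$ for $d \geq 3$ and $m=k+1$ for $d=2$, so Theorem \ref{thm-intro} is the case $s=-1$. The remaining parts of Theorem \ref{thm-BR} follow by comparing bounds.

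\begin{corollary}
\label{cor-BR}
Parts (1) and (3) of Theorem \ref{thm-BR} hold.
\end{corollary}

\begin{proof}
Take $s=-1$. Since $m \geq k+1$, the bound in Theorem \ref{thm-kplanes} is at most $2m$, which proves (1). For $k=1$ the bound is $2d-1$ if $d \geq 3$ and $4$ if $d=2$, which proves (3).
\end{proof}

\begin{remark}
Theorem \ref{thm-kplanes} also contains the version for singular hypersurfaces that Beheshti and Riedl use to prove unirationality, which assumes $n \geq 2m+\max\{s+1,k\}$ \cite[Theorem 3.11]{BR}. For smooth quadrics our bound is sharp, since a smooth quadric in $\PP^{2k+1}$ has two families of $k$-planes.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm-kplanes} uses the characteristic in only two places: Euler's formula, and the fact that powers of linear forms span $S_{d-1}$. The first needs $d \neq 0$ in $K$, and the second needs the multinomial coefficients of degree $d-1$ to be nonzero. So Theorem \ref{thm-kplanes} holds, with the same proof, in characteristic $p>d$.
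\end{remark}

\end{document}
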